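\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\newcommand{\qed}{\hfill \ensuremath{\Box}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hal}{\hat{\alpha}}
\newcommand{\hp}{\hat{p}}
\newcommand{\head}[1]{\par\bigskip\noindent #1\ }

\begin{document}
\begin{center}
{\Large A short proof of asymptotic minimaxity\\[3pt]
in multinomial prediction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\noindent
Dirichlet prior, harmonic number, integration by parts,
Kullback--Leibler divergence, second-order minimaxity

\vspace{10pt}

\begin{center}
{\bf Summary}
\end{center}

Prediction of the next outcome from $N$ multinomial trials is studied under
Kullback--Leibler loss. Komaki showed that the symmetric Dirichlet prior with
parameter $1+1/\sqrt6$ gives a predictive density that is minimax up to
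$\mathrm{o}(N^{-2})$ when all cell probabilities are at least $\eps_N$, provided
that $\eps_N$ lies in a narrow range. A short proof is given. The upper bound
comes from an exact formula for the risk, and the lower bound from one
integration by parts. The proof applies to every sequence $\eps_N\to0$ with
$\eps_N\ge 9/N$, and it bounds the error by
$\mathrm{O}(N^{-2}\eps_N^{1/\sqrt6})$.

\section{Introduction}

Fix $k\ge2$, and let $x=(x_1,\ldots,x_k)$ be the cell counts in $N$ independent
trials with cell probabilities $\theta=(\theta_1,\ldots,\theta_k)$. Write
\[
\Delta_\eps:=\Bigl\{\theta\in\mathbb{R}^k \Bigm| \theta_i\ge\eps\ (i=1,\ldots,k),\
\sum_{i=1}^k\theta_i=1\Bigr\},\qquad \Delta:=\Delta_0 .
\]
Integrals over $\Delta$ are taken with respect to
$\dd\theta:=\dd\theta_1\cdots\dd\theta_{k-1}$. A predictive density $q$ for the
next trial assigns a probability vector $(q_1(x),\ldots,q_k(x))$ to each $x$.
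Its risk, and its Bayes risk under a prior density $\nu$, are
\[
R(\theta,q):=\E_\theta\sum_{i=1}^k\theta_i\log\frac{\theta_i}{q_i(x)},
\qquad
R(\nu,q):=\int_\Delta R(\theta,q)\,\nu(\theta)\,\dd\theta .
\]
Throughout the paper,
\[
b:=1/\sqrt6,\qquad \hal:=1+b,\qquad M:=N+k\hal,
\]
and $\pi(\theta)\propto\prod_i\theta_i^{\,b}$ is the symmetric Dirichlet density
with parameter $\hal$. The Bayesian predictive density based on $\pi$ is
\[
\hp_i(x)=\frac{x_i+\hal}{M}.
\]

The main result of \citet[Theorem 3]{Komaki12} is that
\begin{equation}
\sup_{\theta\in\Delta_{\eps_N}}R(\theta,\hp)
=\inf_q\sup_{\theta\in\Delta_{\eps_N}}R(\theta,q)+\mathrm{o}(N^{-2})
\label{main}
\end{equation}
for every decreasing sequence $\eps_N\in(0,1/k)$ such that
\begin{equation}
N^{3/4}\eps_N\to\infty\qquad\text{and}\qquad N^{1/\hal}\eps_N\to0 .
\label{window}
\end{equation}
His proof, the only one known to us, has two long parts. The first expands the
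risk uniformly through order $N^{-4}$, using the binomial central moments up to
the eighth. The second compares $\pi$ with its restriction to $\Delta_{\eps_N}$
through five lemmas on complete and incomplete Dirichlet integrals.

We replace both parts. For the first, we approximate $\log(x_i+\hal)$ by a
harmonic number plus a multiple of $1/(x_i+1)$. Both terms have exact binomial
expectations, and the remainder is positive, so the risk need not be expanded.
For the second, we cut the prior off smoothly. The posterior mean then differs
from $\hp$ by a term that integration by parts gives explicitly. As a
by-product, \eqref{window} is relaxed to $\eps_N\to0$ and $\eps_N\ge9/N$.

The constant $\hal$ appeared earlier in \citet[Section 2.1.2]{Aslan06}, where it
is obtained for the binomial model from a pointwise expansion of the risk. For
the first-order problem on the whole of $\Delta$, see \citet{Krichevskiy98} and
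\citet{BS04}. The risks of all add-constant rules are determined up to constant
factors by \citet{Shang26}.

Our tools are known from other problems. The approximation in Lemma~1 is that of
\citet{Mortici10}, who used it to accelerate convergence to Euler's constant,
and we bound its error by the method of \citet{DeTemple93}. The expectation of a
harmonic number in Lemma~2 is used in entropy estimation; see
\citet{Grassberger03} and \citet{Schurmann04}. Negative moments are computed
from generating functions in \citet{CS72}. Multiplying a prior by a squared
cutoff function, and bounding the loss in Bayes risk by the gradient of that
function, is the device of \citet{BH82} for proving admissibility. It is applied
to predictive densities by \citet{Komaki04} and \citet{BGX08}, and related
priors give second-order minimax bounds in \citet{Levit80} and \citet{Bickel81}.
Our contribution is to combine these tools into a proof of \eqref{main}. All
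steps of that proof are given below.

Section 2 shows that the risk of $\hp$ lies just below a constant $\rho_N$.
Section 3 shows that no predictive density can do appreciably better. Section 4
comments on the conditions, and the appendix proves three elementary lemmas.

\section{Exact evaluation of the risk function}

Let $H_n:=1+1/2+\cdots+1/n$, with $H_0:=0$, and let
$\gamma:=\lim_{n\to\infty}(H_n-\log n)$ be Euler's constant. Put
\[
\rho_N:=\log M-H_N+\gamma-\frac{k(b+1/2)}{N+1}.
\]

\head{Theorem 1.}
If $\theta\in\Delta$ and $\theta_i\ge9/N$ for every $i$, then
\[
\rho_N-\frac{2}{N^3}\sum_{i=1}^k\frac1{\theta_i^2}\ \le\ R(\theta,\hp)\ \le\ \rho_N .
\]
\qed

\bigskip

The proof rests on two lemmas, which are proved in the appendix.

\head{Lemma 1.}
For integers $n\ge0$, define $r(n)$ by
\[
\log(n+\hal)=H_n-\gamma+\frac{b+1/2}{n+1}+r(n).
\]
Then
\[
\frac{1}{45(n+2)^3}\le r(n)\le\frac1{(n+1)(n+2)(n+3)} .
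\]
\qed

\head{Lemma 2.}
If $n$ has the binomial distribution $\mathrm{Bi}(N,t)$ with $0<t\le1$, then
\begin{align}
\E H_n&=H_N+\log t+\int_t^1\frac{(1-u)^N}{u}\,\dd u, \label{harm}\\
\E\,\frac{t}{n+1}&=\frac1{N+1}-\int_t^1(1-u)^N\,\dd u, \label{inv1}\\
\E\,\frac1{(n+1)(n+2)(n+3)}&\le\frac1{(Nt)^3}. \label{inv3}
\end{align}
\qed

\head{Proof of Theorem 1.}
Let $n\sim\mathrm{Bi}(N,t)$. The definition of $r$, together with \eqref{harm}
and \eqref{inv1}, gives
\[
t\,\E\log\frac{n+\hal}{t}=t(H_N-\gamma)+\frac{b+1/2}{N+1}+\eta_N(t),
\]
where
\begin{equation}
\eta_N(t):=t\,\E\,r(n)+\int_t^1\Bigl(\frac tu-b-\frac12\Bigr)(1-u)^N\,\dd u .
\label{eta}
\end{equation}
Since $x_i\sim\mathrm{Bi}(N,\theta_i)$, summing over $t=\theta_1,\ldots,\theta_k$
yields
\begin{equation}
R(\theta,\hp)=\log M-\sum_{i=1}^k\theta_i\,\E_\theta\log\frac{x_i+\hal}{\theta_i}
=\rho_N-\sum_{i=1}^k\eta_N(\theta_i)
\label{exact}
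\end{equation}
whenever all $\theta_i$ are positive.

Put $s:=Nt$. As $|t/u-b-1/2|\le1$ for $t\le u\le1$, the integral in \eqref{eta}
is at most $\int_t^\infty e^{-Nu}\,\dd u=e^{-s}/N$ in absolute value. We bound
$\E\,r(n)$ by Lemma~1, using Jensen's inequality for the lower bound and
\eqref{inv3} for the upper bound. This gives
\[
\frac{s}{45(s+2)^3}-e^{-s}\ \le\ N\eta_N(t)\ \le\ \frac1{s^2}+e^{-s}.
\]
The function $se^s/(s+2)^3$ increases for $s\ge1$, and it exceeds $45$ at $s=9$
because $e^9>6655$. Hence $e^{-s}\le s/\{45(s+2)^3\}\le s^{-2}$ for $s\ge9$.
Thus $0\le\eta_N(t)\le2/(N^3t^2)$ for $t\ge9/N$, and the theorem follows from
\eqref{exact}.
\qed

\section{Asymptotic minimaxity}

We first show that $\hp$ is nearly a Bayes rule for priors of the form $h^2\pi$.
Call a function on $\mathbb{R}^k$ a \emph{test function} if it is continuously
differentiable and vanishes on $\Delta\setminus\Delta_\eps$ for some $\eps>0$.
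Write $\partial_i:=\partial/\partial\theta_i$ for the partial derivatives in
$\mathbb{R}^k$.

\head{Theorem 2.}
Let $h$ be a test function with $\int_\Delta h^2\pi\,\dd\theta=1$. Then every
predictive density $q$ satisfies
\[
R(h^2\pi,\hp)-R(h^2\pi,q)\ \le\
\frac4{N^2}\sum_{i=1}^k\int_\Delta\theta_i(\partial_ih)^2\,\pi\,\dd\theta .
\]
\qed

\bigskip

The integration by parts that we need is the following lemma, also proved in the
appendix.

\head{Lemma 3.}
Let $g$ be a test function, and put
$D_ig:=\theta_i(\partial_ig-\sum_{j=1}^k\theta_j\partial_jg)$. If
$f(\theta)=\prod_{j=1}^k\theta_j^{a_j-1}$ and $A=\sum_{j=1}^k a_j$, then
\[
\int_\Delta(A\theta_i-a_i)\,gf\,\dd\theta=\int_\Delta(D_ig)\,f\,\dd\theta
\qquad(i=1,\ldots,k).
\]
\qed

\head{Proof of Theorem 2.}
We may assume that all $q_i(x)$ are positive, since otherwise
$R(h^2\pi,q)=\infty$. Let $\E$ refer to the joint distribution of $(\theta,x)$
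under the prior $h^2\pi$, and put $m_i:=\E(\theta_i\mid x)>0$. Two applications
of $\log u\le u-1$ give
\begin{equation}
\begin{split}
R(h^2\pi,\hp)-R(h^2\pi,q)
&=\E\sum_im_i\log\frac{q_i}{m_i}+\E\sum_im_i\log\frac{m_i}{\hp_i}\\
&\le 0+\E\sum_im_i\Bigl(\frac{m_i}{\hp_i}-1\Bigr)
=\E\sum_i\frac{(m_i-\hp_i)^2}{\hp_i}.
\end{split}
\label{chi}
\end{equation}
The posterior density is proportional to $h^2\prod_j\theta_j^{x_j+\hal-1}$, and
$h(\theta)\neq0$ almost surely. Lemma~3 with $g=h^2$ and $a_j=x_j+\hal$
therefore says that
\[
M(m_i-\hp_i)=2\,\E\Bigl(\frac{D_ih}{h}\Bigm| x\Bigr).
\]
Now use Jensen's inequality, the bound $M^2\hp_i\ge N(x_i+1)$, and the bound
$\E\{1/(x_i+1)\mid\theta\}\le1/(N\theta_i)$, which follows from \eqref{inv1}.
We get
\[
\E\,\frac{(m_i-\hp_i)^2}{\hp_i}
\le\frac4N\,\E\,\frac{(D_ih/h)^2}{x_i+1}
\le\frac4{N^2}\int_\Delta\frac{(D_ih)^2}{\theta_i}\,\pi\,\dd\theta .
\]
Finally,
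\[
\sum_i\frac{(D_ih)^2}{\theta_i}
=\sum_i\theta_i(\partial_ih)^2-\Bigl(\sum_i\theta_i\partial_ih\Bigr)^2
\le\sum_i\theta_i(\partial_ih)^2 .
\]
Substitution into \eqref{chi} completes the proof.
\qed

\bigskip

Theorems 1 and 2 now give the main result.

\head{Theorem 3.}
There is a constant $C$, depending only on $k$, such that
\begin{equation}
\rho_N-\frac{C\eps^{b}}{N^2}\ \le\
\inf_q\sup_{\theta\in\Delta_\eps}R(\theta,q)\ \le\
\sup_{\theta\in\Delta_\eps}R(\theta,\hp)\ \le\ \rho_N
\label{sandwich}
\end{equation}
whenever $9/N\le\eps\le1/(4k)$. Consequently, \eqref{main} holds if
$\eps_N\to0$ and $\eps_N\ge9/N$ for all large $N$. In particular, it holds under
\eqref{window}.
\qed

\head{Proof.}
The middle inequality is trivial and the last is in Theorem~1. To prove the
first, fix a continuously differentiable $\phi:\mathbb{R}\to[0,1]$ with $\phi=0$
on $(-\infty,1]$, $\phi=1$ on $[2,\infty)$, and $|\phi'|\le2$. Put
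\[
h(\theta):=Z^{-1/2}\prod_{i=1}^k\phi(\theta_i/\eps),
\]
where $Z$ is chosen so that $\int_\Delta h^2\pi\,\dd\theta=1$. The prior
$h^2\pi$ is concentrated on $\Delta_\eps$. Since $2\eps\le1/(2k)$, we have
$Z\ge\int_{\Delta_{1/(2k)}}\pi\,\dd\theta>0$. Under $\pi$, each $\theta_i$ has a
beta density proportional to $t^b(1-t)^{(k-1)\hal-1}$. This density, divided by
$Z$, is thus at most $Kt^b$ for a constant $K$ depending only on $k$. It follows
that
\begin{align*}
\frac1N\int_\Delta\frac{h^2\pi}{\theta_i^2}\,\dd\theta
&\le\frac KN\int_\eps^\infty t^{b-2}\,\dd t
=\frac{K\eps^b}{(1-b)N\eps}\le K\eps^b,\\
\int_\Delta\theta_i(\partial_ih)^2\,\pi\,\dd\theta
&\le\frac{4K}{\eps^2}\int_\eps^{2\eps}t^{1+b}\,\dd t\le16K\eps^b .
\end{align*}
By Theorem~2 and then Theorem~1, every $q$ satisfies
\[
\sup_{\theta\in\Delta_\eps}R(\theta,q)\ge R(h^2\pi,q)
\ge R(h^2\pi,\hp)-\frac{64kK\eps^b}{N^2}
\ge\rho_N-\frac{66kK\eps^b}{N^2}.
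\]
This proves \eqref{sandwich}. Taking $\eps=\eps_N$ gives \eqref{main}, because
$\eps_N^b\to0$. The conditions \eqref{window} imply $\eps_N\to0$ and
$N\eps_N\to\infty$, so they are covered.
\qed

\section{Discussion}

The size of $\rho_N$ played no part in the proof. Inserting the standard
expansion $H_N-\gamma=\log N+1/(2N)-1/(12N^2)+\mathrm{O}(N^{-4})$ gives
\[
\rho_N=\frac{k-1}{2N}-\frac{(k-1)\{1+(7+2\sqrt6)k\}}{12N^2}+\mathrm{O}(N^{-3}),
\]
so \eqref{sandwich} also recovers the value of the minimax risk found by
\citet{Komaki12}.

That paper suggests that further terms in the expansion of the risk might relax
the first condition in \eqref{window}. Theorem~3 relaxes it to $\eps_N\ge9/N$,
and the order $1/N$ cannot be lowered. Indeed, suppose that $N\eps_N\to0$. At
$t=\eps_N$ we have $s=Nt\to0$, and hence
\[
s\,\E\,r(n)\to0,\qquad
s\int_t^1\frac{(1-u)^N}{u}\,\dd u\le s\int_s^\infty\frac{e^{-v}}v\,\dd v\to0,\qquad
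N\int_t^1(1-u)^N\,\dd u\to1 .
\]
By \eqref{eta}, $N\eta_N(\eps_N)\to-(b+1/2)$. At
$\theta=(\eps_N,\ldots,\eps_N,1-(k-1)\eps_N)$, formula \eqref{exact} then gives
$NR(\theta,\hp)\to(k-1)\hal$. On the other hand, \citet{BS04} proved that
$\inf_q\sup_{\theta\in\Delta}R(\theta,q)=(k-1)/(2N)+\mathrm{o}(N^{-1})$. So in
this case \eqref{main} fails already at order $N^{-1}$.

The proof also explains the constant $\hal$. The equation $b^2=1/6$ is what
makes the remainder in Lemma~1 of third order. The positive root is needed for
that remainder to be positive, and for the cost $\eps^b$ of cutting off the
prior to tend to zero.

\appendix
\section{Proofs of the lemmas}

\noindent
Proof of Lemma 1.
We have $r(n)\to0$ as $n\to\infty$, and $r(n)-r(n+1)=d(n+1)$, where
\[
d(z):=\frac{1/2-b}{z}+\frac{1/2+b}{z+1}-\log\frac{z+1+b}{z+b}\qquad(z>0).
\]
Hence $r(n)=\sum_{j>n}d(j)$. Differentiating,
\begin{align*}
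-d'(z)&=\frac{z^2+(1-2b)z+1/2-b}{z^2(z+1)^2}-\frac1{(z+b)(z+1+b)}\\
&=\frac{(1/2-3b^2)z^2+(1/2-b)\{(1+4b+2b^2)z+b+b^2\}}{z^2(z+1)^2(z+b)(z+1+b)} .
\end{align*}
Since $b^2=1/6$, the last numerator equals $(2b/3)(z+\kappa)$, where
$\kappa:=1/2-\sqrt6/8$ lies in $(0,b)$. Using $z\le z+\kappa\le z+b\le z+1$ and
$z(z+1+b)\le(z+1)^2$, we find
\[
\frac{2b}{3(z+1)^5}\le-d'(z)\le\frac{2b}{3z^5}.
\]
As $d(\infty)=0$, integration gives $b/\{6(z+1)^4\}\le d(z)\le b/(6z^4)$.
Summing over $z=n+1,n+2,\ldots$ and comparing the sums with integrals, we obtain
\[
\frac{b}{18(n+2)^3}\le r(n)\le
\frac b6\Bigl\{\frac1{(n+1)^4}+\frac1{3(n+1)^3}\Bigr\}\le\frac1{6(n+1)^3}.
\]
The lemma follows because $b>2/5$ and $(n+2)(n+3)\le6(n+1)^2$.
\qed

\head{Proof of Lemma 2.}
Take expectations in
\begin{gather*}
H_n=\int_0^1\frac{1-(1-u)^n}{u}\,\dd u,\qquad
\frac1{n+1}=\int_0^1(1-u)^n\,\dd u,\\
\frac1{(n+1)(n+2)(n+3)}=\frac12\int_0^1u^2(1-u)^n\,\dd u,
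\end{gather*}
using $\E(1-u)^n=(1-tu)^N$. After $tu$ is taken as the variable of integration,
the first two identities give
\[
\E H_n=\int_0^t\frac{1-(1-u)^N}{u}\,\dd u,\qquad
\E\,\frac t{n+1}=\int_0^t(1-u)^N\,\dd u .
\]
Writing $\int_0^t=\int_0^1-\int_t^1$ yields \eqref{harm} and \eqref{inv1}. The
third expectation is at most
$\frac12\int_0^\infty u^2e^{-Ntu}\,\dd u=(Nt)^{-3}$, which is \eqref{inv3}.
\qed

\head{Proof of Lemma 3.}
The measure $\dd\theta$ is invariant under permutations of the $k$ coordinates,
so we may take $i=1$. The operator $D_1$ is differentiation along the vector
field $v$ with components $v_j=\theta_1(\delta_{1j}-\theta_j)$, where
$\delta_{1j}$ is the Kronecker delta. These components sum to zero on $\Delta$,
so $v$ is tangent to $\Delta$. In the coordinates
$\theta_1,\ldots,\theta_{k-1}$,
\[
\operatorname{div}v=(1-2\theta_1)-(k-2)\theta_1=1-k\theta_1 .
\]
Also, $D_1\log\theta_j=\delta_{1j}-\theta_1$ for $j=1,\ldots,k$, so that
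$D_1f=\{a_1-1-(A-k)\theta_1\}f$. Therefore
\[
\operatorname{div}(gfv)=(D_1g)f+(a_1-A\theta_1)\,gf .
\]
The left side integrates to zero, because $g$ vanishes near the boundary of
$\Delta$.
\qed

\end{document}
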